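\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sch}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Exponential Lower Bound\\ for Dimension Reduction in the Nuclear Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regev and Vidick constructed, for every $n$, a set of $2n+2$ matrices of size $m=2^{\lfloor n/2\rfloor}$ whose pairwise nuclear-norm distances cannot be reproduced within distortion $1+Cn^{-c}$ by matrices of size less than $m/2$. We give a short, self-contained proof of this theorem. For the same set, we show that distortion $1+\delta$ requires matrices of size at least $(1-125\,n^2\delta^{1/4})\,m$, which lowers the exponent $c$ from $192$ to $8$.

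The proof extracts $n$ unitaries from the embedding and counts the approximate joint eigenvectors of their action by conjugation. It needs no rounding of operators, no reduction to the maximally mixed state, and no representation theory.
\end{abstract}

\section{Introduction}

A map $f$ from a metric space $(M,d_M)$ to a normed space has \emph{distortion} at most $D$ if, after multiplying $f$ by a positive constant,
\[
D^{-1}d_M(x,y)\,\le\,\|f(x)-f(y)\|\,\le\, d_M(x,y)\qquad\text{for all }x,y\in M\;.
\]
Dimension reduction asks how many dimensions are needed to represent a finite subset of a normed space with small distortion. For $n$ points of $\ell_2$ and distortion $1+\delta$, Johnson and Lindenstrauss~\cite{JL84} showed that $O(\delta^{-2}\log n)$ dimensions are enough. In $\ell_1$ a power of $n$ can be necessary even for constant distortion~\cite{BC05}. The answer in $\ell_p$ is never worse than polynomial, however: by a theorem of Ball~\cite{Ball90}, $\binom n2$ coordinates suffice with no distortion at all.

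Let $\sch_1^d$ denote the complex $d\times d$ matrices with the nuclear norm $\|A\|_1$, the sum of the singular values of $A$. Naor, Pisier, and Schechtman~\cite{NPS18} extended the polynomial lower bound from $\ell_1$ to this norm. Regev and Vidick~\cite{RV20} then showed that when the distortion is close to $1$, the size of the matrices may have to be exponential in the number of points. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $m=2^{\lfloor n/2\rfloor}$. There is a set of $2n+2$ points in $\sch_1^m$ such that, whenever it embeds into $\sch_1^d$ with distortion $1+\delta$,
\[
d\,\ge\,\big(1-125\,n^2\delta^{1/4}\big)\,m\;.
\]
In particular, $d\ge 2^{\lfloor n/2\rfloor-1}$ if $\delta\le 10^{-10}n^{-8}$.
\end{theorem}

The last assertion is~\cite[Theorem 1]{RV20}, where it is obtained for $\delta$ of order $n^{-192}$. That proof has four stages. It approximates the embedded points using projections, and shows that the associated reflections nearly anticommute with respect to a weight $\sigma$. It then removes the weight by a spectral argument going back to Connes~\cite{Connes76}, which is followed by a further rounding. Finally, following Slofstra~\cite{Slofstra18}, it applies the Gowers--Hatami stability theorem~\cite{GH17} and the representation theory of a finite Clifford group. Pellegrino and Raposo~\cite[Section 4]{PR26} recently gave a direct Fourier-analytic dimension bound for unweighted, nearly anticommuting matrices. Their bound avoids the stability theorem, but it concerns only the last of these stages.

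Our proof keeps the weight throughout and never rounds. The last two stages are replaced by an induction on the length of a product and the parallelogram law. The first two reduce to polar decomposition and two Frobenius-norm computations.

\paragraph{Proof overview.}
We use the points of~\cite{RV20}. The theorem is trivial for $n=1$, so let $n\ge2$ and $k=\lfloor n/2\rfloor$. Starting from the Pauli matrices
\[
\tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\tau_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
put $C_{2l-2+a}=\tau_3^{\otimes(l-1)}\otimes\tau_a\otimes\Id^{\otimes(k-l)}$ for $1\le l\le k$ and $a\in\{1,2\}$. If $n$ is odd, also put $C_n=\tau_3^{\otimes k}$. These are traceless Hermitian $m\times m$ matrices that square to $\Id$ and pairwise anticommute. The $2n+2$ points are
\begin{equation}\label{eq:points}
0\;,\qquad \frac{\Id}{m}\;,\qquad \frac{\Id+C_i}{2m}\;,\qquad \frac{\Id-C_i}{2m}\qquad(1\le i\le n)\;.
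\end{equation}
The first two points are at distance $1$. Since $(\Id\pm C_i)/2$ is a projection of rank $m/2$, every other point is at distance $1/2$ from both of them. The two points with index $i$ are at distance $\|C_i\|_1/m=1$. Points with different indices $i,j$ are at distance $1/\sqrt2$, because $(C_i\pm C_j)^2=2\,\Id$.

After a harmless normalization, an embedding sends the points~\eqref{eq:points} to matrices $0,\sigma,X_i,Y_i$ that satisfy the hypotheses of the next statement. Here $\|\cdot\|_F$ is the Frobenius norm, $[A,B]=AB-BA$, and $\{A,B\}=AB+BA$.

\begin{theorem}\label{thm:relations}
Let $0\le\delta\le1$. Let $\sigma,X_1,Y_1,\ldots,X_n,Y_n$ be $d\times d$ matrices, with $\sigma$ positive semidefinite and $1-\delta\le\Tr\sigma\le1$. Suppose that for all $i$,
\begin{align}
\max\big\{\|X_i\|_1,\ \|\sigma-X_i\|_1,\ \|Y_i\|_1,\ \|\sigma-Y_i\|_1\big\}&\le 1/2\;,\label{eq:sides}\\
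\|X_i-Y_i\|_1&\ge1-\delta\;,\label{eq:diagonal}
\end{align}
and that for all $i\ne j$,
\begin{equation}\label{eq:cross}
\min\big\{\|X_i-X_j\|_1,\ \|X_i-Y_j\|_1\big\}\ge(1-\delta)/\sqrt2\;.
\end{equation}
Put $\rho=\sigma^{1/2}$. Then there are unitaries $U_1,\ldots,U_n$ with $\|[U_i,\rho]\|_F\le3\delta^{1/4}$ for all $i$, and $\|\{U_i,U_j\}\rho\|_F\le60\,\delta^{1/4}$ for all $i\ne j$.
\end{theorem}

The unitary $U_i$ comes from the polar decomposition of $X_i-Y_i$. It need not be Hermitian. Sections~\ref{sec:comm} and~\ref{sec:anti} prove the two estimates, which take the place of the unweighted rigidity statement in~\cite[Theorem 2]{RV20}.

Section~\ref{sec:dim} turns these relations directly into a bound on $d$. To see the idea, suppose that $\delta=0$, and let $w$ be a product of some of the $U_j$. Then $\rho w$ is an eigenvector of each of the maps $A\mapsto U_iAU_i^*$, with eigenvalue $\pm1$. As $w$ varies, $m^2$ different lists of eigenvalues occur. The corresponding eigenvectors are orthogonal and lie in a space of dimension $d^2$, so $d\ge m$. For $\delta>0$, a polynomially small error in the inner products would be too large to give linear independence of exponentially many vectors. We count the eigenvectors in a different way, which tolerates such errors.

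Several ingredients come from earlier work. In addition to the points, we take from~\cite{RV20} the normalization of the embedding, the use of the Powers--St{\o}rmer inequality, and the analogy with the CHSH game. Section~\ref{sec:anti} is a version of the usual sum-of-squares proof of Tsirelson's bound~\cite{Tsirelson80}. Moving operators from one side of $\rho$ to the other is a standard device in self-testing; see, e.g.,~\cite{MYS12}. In quantum terms, the matrices $\rho w$ are the codewords of superdense coding~\cite{BW92}, and our count is the bound on the number of messages that can be decoded from a system of given dimension~\cite{Nayak99}, applied to a sequential measurement. It can also be read as Parseval's identity, which is the tool used in~\cite{PR26}. Other dimension bounds from approximate relations appear in~\cite{Slofstra11,CRSV17,OV18}, and approximate joint eigenvectors are used for this purpose in~\cite{CF17}.

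\paragraph{Open questions.}
Lemma~\ref{lem:upper} shows that, for the points~\eqref{eq:points}, the exponent $8$ in Theorem~\ref{thm:main} cannot be replaced by any number below $2$. We do not know the best value. Our argument does not address the question, raised in~\cite{RV20}, of exponential lower bounds for constant distortion.

\section{Preliminaries}

All matrices are square and complex. We write $|A|=(A^*A)^{1/2}$, and $\|A\|_\infty$ for the operator norm. The nuclear and Frobenius norms are unchanged by taking adjoints and by multiplying on either side by a unitary. We also use the standard inequalities (see~\cite{Bhatia97})
\[
|\Tr A|\le\|A\|_1\;,\qquad \|AB\|_1\le\|A\|_F\|B\|_F\;,\qquad \|AB\|_F\le\|A\|_\infty\|B\|_F\;.
\]
By the polar decomposition, $A=V|A|$ for some unitary $V$, so $U=V^*$ satisfies $\Tr(UA)=\|A\|_1$. If $A$ is Hermitian, then $U$ can be chosen Hermitian as well, in which case $U^2=\Id$.

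The following classical inequality has a short proof, which we include.

\begin{lemma}[Powers--St{\o}rmer~\cite{PS70}]\label{lem:ps}
If $R$ and $S$ are positive semidefinite, then $\|R-S\|_F^2\le\|R^2-S^2\|_1$.
\end{lemma}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of eigenvectors of $R-S$, with eigenvalues $\lambda_k$. Since $R^2-S^2=\frac12\{R-S,R+S\}$, we have $e_k^*(R^2-S^2)e_k=\lambda_k\,e_k^*(R+S)e_k$. Positivity gives $e_k^*(R+S)e_k\ge|\lambda_k|$. Hence $\sum_k\lambda_k^2\le\sum_k|e_k^*(R^2-S^2)e_k|\le\|R^2-S^2\|_1$.
\end{proof}

\section{Certifying commutation}\label{sec:comm}

This section treats a single pair $(X_i,Y_i)$. For the original points, $2X_i-\sigma$ and $\sigma-2Y_i$ both equal $\sigma C_i$. Conditions~\eqref{eq:sides} and~\eqref{eq:diagonal} turn out to force an approximate factorization of the same kind. Here and in Section~\ref{sec:anti} we assume the hypotheses of Theorem~\ref{thm:relations}, and closeness of matrices refers to the nuclear norm.

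\begin{proposition}\label{prop:comm}
For each $i$, both $X_i$ and $Y_i$ are within $\sqrt\delta$ of Hermitian matrices, and there is a unitary $U_i$ such that
\begin{gather}
\|\sigma U_i-(2X_i-\sigma)\|_1\le4\sqrt\delta\;,\qquad \|\sigma U_i+(2Y_i-\sigma)\|_1\le4\sqrt\delta\;,\label{eq:factor}\\
\|[U_i,\rho]\|_F\le3\delta^{1/4}\;.\label{eq:comm}
\end{gather}
\end{proposition}

Say that a unitary $U$ \emph{nearly norms} $Z$ if $\|Z\|_1\le\frac12$ and $\Re\Tr(UZ)\ge\frac12-\delta$. The proof rests on the fact that all such unitaries act on $Z$ in almost the same way.

\begin{lemma}\label{lem:norming}
If $U$ nearly norms $Z$, then $UZ$ is within $\sqrt\delta$ of $|Z|$, and $ZU$ is within $\sqrt\delta$ of $|Z^*|$.
\end{lemma}

\begin{proof}
Write $Z=V|Z|$ with $V$ unitary. Then
\[
\big\|(UV-\Id)|Z|^{1/2}\big\|_F^2\,=\,2\|Z\|_1-2\Re\Tr(UZ)\,\le\,2\delta\;,\qquad \big\||Z|^{1/2}\big\|_F^2\,\le\,\tfrac12\;.
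\]
The product of these two matrices is $UZ-|Z|$, which therefore has nuclear norm at most $\sqrt\delta$. For the second assertion, apply the first to $U^*$ and $Z^*$ and take adjoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
We omit the index $i$. Choose a unitary $U$ with $\Tr(U(X-Y))=\|X-Y\|_1$. Observe that if $Z,Z'$ have nuclear norm at most $\frac12$ and a unitary $V$ satisfies $\Re\Tr(V(Z+Z'))\ge1-\delta$, then $V$ nearly norms both of them. By~\eqref{eq:sides} and~\eqref{eq:diagonal}, this applies with $V=\Id$ to the first of the following sums, and with $V=U$ to the other two:
\[
\sigma=X+(\sigma-X)\;,\qquad X-Y=X+(-Y)\;,\qquad X-Y=(X-\sigma)+(\sigma-Y)\;.
\]
Thus $\Id$ and $U$ both nearly norm $X$, while $\Id$ and $-U$ both nearly norm $\sigma-X$.

By Lemma~\ref{lem:norming}, $X$ is within $\sqrt\delta$ of the Hermitian matrix $|X|$, and both $UX$ and $XU$ are within $2\sqrt\delta$ of $X$. Likewise, $U(\sigma-X)$ and $(\sigma-X)U$ are within $2\sqrt\delta$ of $X-\sigma$. Adding, we find that $U\sigma$ and $\sigma U$ are both within $4\sqrt\delta$ of $2X-\sigma$. The same argument with $(Y,X,-U)$ in place of $(X,Y,U)$ gives the assertions about $Y$. Finally, Lemma~\ref{lem:ps} gives
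\[
\|[U,\rho]\|_F^2\,=\,\|U\rho U^*-\rho\|_F^2\,\le\,\|U\sigma U^*-\sigma\|_1\,=\,\|U\sigma-\sigma U\|_1\,\le\,8\sqrt\delta\;.\qedhere
\]
\end{proof}

\section{Certifying anticommutation}\label{sec:anti}

We now use~\eqref{eq:cross} to finish the proof of Theorem~\ref{thm:relations}. The mechanism is easiest to see when $\delta=0$, $\sigma=\Id/d$, and the $U_i$ are Hermitian. In that case~\eqref{eq:cross} says that the $2d$ singular values of $U_i+U_j$ and $U_i-U_j$ have mean at least $\sqrt2$. The parallelogram law says that their mean square is $2$. So they all equal $\sqrt2$, and $U_i,U_j$ anticommute.

\begin{proposition}\label{prop:anti}
The unitaries of Proposition~\ref{prop:comm} satisfy $\|\{U_i,U_j\}\rho\|_F\le60\,\delta^{1/4}$ for all $i\ne j$.
\end{proposition}

\begin{proof}
Let $S_\pm=U_i\pm U_j$. By~\eqref{eq:factor}, the matrices $\sigma S_+$ and $\sigma S_-$ are within $8\sqrt\delta$ of $2(X_i-Y_j)$ and $2(X_i-X_j)$, respectively. The latter two have nuclear norm at least $\sqrt2(1-\delta)$, and are within $4\sqrt\delta$ of Hermitian matrices $H_+$ and $H_-$. Choose Hermitian unitaries $W_\pm$ with $\Tr(W_\pm H_\pm)=\|H_\pm\|_1$. Then
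\[
\Re\Tr(W_\pm\sigma S_\pm)\,\ge\,\|H_\pm\|_1-12\sqrt\delta\,\ge\,\sqrt2(1-\delta)-16\sqrt\delta\,\ge\,\sqrt2-18\sqrt\delta\;.
\]
The parallelogram law gives $\|\rho S_+\|_F^2+\|\rho S_-\|_F^2=4\Tr\sigma$. Expanding the squares and using $\Tr\sigma\le1$,
\[
\sum_\pm\big\|\rho S_\pm-\sqrt2\,\rho W_\pm\big\|_F^2
\,=\,8\Tr\sigma-2\sqrt2\sum_\pm\Re\Tr(W_\pm\sigma S_\pm)
\,\le\,72\sqrt2\,\sqrt\delta\,\le\,\big(11\,\delta^{1/4}\big)^2\;.
\]
By~\eqref{eq:comm}, $\|[S_\pm,\rho]\|_F\le6\delta^{1/4}$. Hence $E_\pm=S_\pm\rho-\sqrt2\,\rho W_\pm$ has Frobenius norm at most $17\delta^{1/4}$. Since $W_\pm^2=\Id$,
\[
(S_\pm^2-2\,\Id)\rho\,=\,S_\pm E_\pm+\sqrt2\,E_\pm W_\pm\;,
\]
and the right-hand side has Frobenius norm at most $(2+\sqrt2)\cdot17\,\delta^{1/4}\le60\,\delta^{1/4}$. The proposition follows because $\{U_i,U_j\}=\frac12(S_+^2-S_-^2)$.
\end{proof}

\section{Dimension bounds}\label{sec:dim}

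It remains to show that the relations in Theorem~\ref{thm:relations} cannot hold in low dimension.

\begin{proposition}\label{prop:dim}
Let $U_1,\ldots,U_n$ be $d\times d$ unitaries and let $\rho$ be a $d\times d$ matrix with $\|\rho\|_F=1$. Suppose that $\|[U_i,\rho]\|_F\le\eps$ for all $i$, and $\|\{U_i,U_j\}\rho\|_F\le\eps$ for all $i\ne j$. Then $d\ge(1-2n^2\eps)\,2^{\lfloor n/2\rfloor}$.
\end{proposition}

We begin with a robust way of counting joint eigenvectors. The unitaries in the following lemma are not required to commute, even approximately.

\begin{lemma}\label{lem:count}
Let $\Gamma_1,\ldots,\Gamma_n$ be unitaries on a Hilbert space of dimension $D$, and let $0\le\eta\le2/n$. Suppose that for each of $N$ distinct sign vectors $s\in\{\pm1\}^n$ there is a unit vector $v_s$ with $\|\Gamma_iv_s-s_iv_s\|\le\eta$ for all $i$. Then $D\ge(1-n\eta/2)^2N$.
\end{lemma}

\begin{proof}
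For every $s\in\{\pm1\}^n$ define
\[
M_s\,=\,\frac{\Id+s_n\Gamma_n}{2}\,\cdots\,\frac{\Id+s_1\Gamma_1}{2}\;.
\]
The parallelogram law gives $\|\frac12(v+\Gamma_iv)\|^2+\|\frac12(v-\Gamma_iv)\|^2=\|v\|^2$ for all $v$. Summing over $s_n$, then over $s_{n-1}$, and so on, we get $\sum_s\|M_sv\|^2=\|v\|^2$. Letting $v$ run over an orthonormal basis yields $\sum_s\|M_s\|_F^2=D$.

Now let $s$ be one of the $N$ given sign vectors. Each factor of $M_s$ is a contraction that moves $v_s$ by at most $\eta/2$, so $\|M_sv_s-v_s\|\le n\eta/2$. Therefore $\|M_s\|_F\ge\|M_sv_s\|\ge1-n\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
We may assume that $2n^2\eps\le1$. For $T\subseteq\{1,\ldots,n\}$, let $U_T$ be the product of the $U_j$ with $j\in T$, in increasing order, and let $s_i(T)=(-1)^{|T\setminus\{i\}|}$. We claim that for all $i$,
\begin{equation}\label{eq:word}
\big\|U_i\,\rho U_T-s_i(T)\,\rho U_T\,U_i\big\|_F\,\le\,(3|T|+1)\,\eps\;.
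\end{equation}
For $T=\emptyset$ this is one of the hypotheses. Otherwise let $j=\min T$ and $T'=T\setminus\{j\}$. Put $\theta=1$ if $j=i$ and $\theta=-1$ if $j\neq i$, so that $s_i(T)=\theta s_i(T')$. Consider the chain
\[
U_i\rho U_jU_{T'}\;\approx\;U_iU_j\rho U_{T'}\;\approx\;\theta\,U_jU_i\rho U_{T'}\;\approx\;s_i(T)\,U_j\rho U_{T'}U_i\;\approx\;s_i(T)\,\rho U_jU_{T'}U_i\;.
\]
In Frobenius norm, the first, second, and fourth steps each cost at most $\eps$ by hypothesis. The third costs at most $(3|T'|+1)\eps$ by induction. This proves~\eqref{eq:word}.

Next we count the sign vectors $s(T)$. If $|T|$ is even, the negative entries of $s(T)$ are those in $T$. If $|T|$ is odd, they are those outside $T$. So every vector with an even number of negative entries occurs, and when $n$ is even, so does every vector with an odd number. In both cases at least $4^{\lfloor n/2\rfloor}$ vectors occur.

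The $d\times d$ matrices with the Frobenius norm form a Hilbert space of dimension $d^2$, on which $\Gamma_i(A)=U_iAU_i^*$ is unitary. By~\eqref{eq:word}, the unit vector $v=\rho U_T$ satisfies $\|\Gamma_iv-s_i(T)v\|_F\le4n\eps$ for all $i$. Lemma~\ref{lem:count} now gives $d^2\ge(1-2n^2\eps)^2\,4^{\lfloor n/2\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$ and $\delta\le1/20$, since otherwise the bound is trivial. Let $f$ embed the points~\eqref{eq:points} into $\sch_1^d$ with distortion $1+\delta$. Rescale $f$ so that it multiplies each distance by a factor in $[1-\delta,1]$, and translate it so that $f(0)=0$. Then multiply it on the left by a unitary so that $\sigma=f(\Id/m)$ is positive semidefinite. Let $X_i$ and $Y_i$ be the images of $(\Id+C_i)/(2m)$ and $(\Id-C_i)/(2m)$.

The distances listed after~\eqref{eq:points} give the hypotheses of Theorem~\ref{thm:relations}. Since $\|\rho\|_F\ge\sqrt{1-\delta}\ge0.96$, Proposition~\ref{prop:dim} applies to $\rho/\|\rho\|_F$ with $\eps=62.5\,\delta^{1/4}$. It gives $d\ge(1-125\,n^2\delta^{1/4})\,m$. The last assertion follows from $125\cdot10^{-5/2}<1/2$.
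\end{proof}

The following complement, which plays no part in the proof, limits how far the exponent can be improved.

\begin{lemma}\label{lem:upper}
For all large $n$, the points~\eqref{eq:points} embed with distortion $1+O(n^{-2}\log n)$ into $\sch_1^d$ for some $d\le m/4$.
\end{lemma}

\begin{proof}
Let $r=2\lceil\log_2(4n^2)\rceil$. In the complete graph on $\{1,\ldots,n\}$, take a maximal family of edge-disjoint matchings with $r$ edges each, and let $L$ be its size. The unused edges contain no such matching, so they are covered by fewer than $2r$ vertices. Hence $(\binom n2-2rn)/r\le L\le n^2$.

Each matching defines a map from the points~\eqref{eq:points} to the corresponding points for $n-r$ indices, by identifying the two indices of each of its edges. The target matrices have size $m2^{-r/2}\le m/(4n^2)$. This map preserves all distances except those between points with matched indices, which change from $1/\sqrt2$ to $0$ or $1$. Take the block-diagonal sum of the $L$ maps and divide it by $L$. The resulting matrices have size at most $m/4$. Each distance is changed in at most one block, so overall it is multiplied by a factor in $[1-1/L,\,1+1/L]$.
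\end{proof}

\end{document}
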